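\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\im}{im}
\newcommand{\ot}{\otimes}
\newcommand{\Ver}{\mathscr{V}\!er}
\newcommand{\1}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\T}{\mathbb{T}}
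\newcommand{\loc}{\mathrm{loc}}

\title[Drinfeld centers of higher Verlinde categories]{On the Drinfeld centers and minimal extensions of the higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime $p$ and every $n$, we describe the simple and projective objects, graded Cartan matrix and Ext groups of the Drinfeld center $\Z(\Ver_{p^n}^+)$. For $p\ge5$ we prove that $\Z(\Ver_{p^n}^+)$ is the only non-degenerate braided finite tensor category containing $\Ver_{p^n}^+$ as a Lagrangian subcategory. The case $n=1$ answers a question of Gelaki and Ostrik. As an application, for $p\ge5$ every non-degenerate braided finite tensor category with a Lagrangian subcategory becomes a Drinfeld center after multiplication by a fusion category of Frobenius--Perron dimension at most $4$.
\end{abstract}

\maketitle
\tableofcontents

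\section{Introduction}

This paper is about the non-degenerate braided categories that contain a Verlinde category as a Lagrangian subcategory. Over an algebraically closed field $\kk$ of characteristic $p>2$, the Verlinde category $\Ver_p$ is the first member of a chain of finite symmetric tensor categories $\Ver_{p^n}=\Ver_{p^n}^+\boxtimes sVect$, which are not semisimple for $n\ge2$ \cite{BEO,C}. It was recently proved that every finite symmetric tensor category over $\kk$ admits a symmetric tensor functor to one of them \cite{CF,OAI}.

Gelaki and Ostrik \cite{GO} studied the Drinfeld center of $\Ver_p^+$. Their main theorem \cite[Theorem 3.2]{GO} identifies it with the category of modules over $\Sym(L_3)$, shows that its simple objects lie in $\Ver_p^+$, describes its projective objects, and shows that its braiding is unipotent. They also computed its graded Cartan matrix, bound quiver and cohomology. (They report that Davydov and Etingof independently obtained the cohomology and a generalization of it; we have not seen that work.) They asked \cite[Question 3.7 and \S4.6]{GO} whether every \emph{minimal extension} of $\Ver_p^+$ is equivalent to $\Z(\Ver_p^+)$, and left this open even for $p=5$. Here a minimal extension of a symmetric category is a non-degenerate braided finite tensor category in which it is Lagrangian, that is, equal to its own centralizer.

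We strengthen their main theorem in two directions: we allow every $n$, and we remove the assumption that the category is a Drinfeld center. Our results are as follows.

In Theorem \ref{main} we prove the analog of \cite[Theorem 3.2]{GO} for $\Z(\Ver_{p^n}^+)$, for all odd $p$ and $p^n\ge5$. (The remaining category $\Ver_3^+$ is $Vect$.) In Theorem \ref{cartan} we determine the graded Cartan matrix. In Theorem \ref{cohomology} we show that
\[
H^\bullet(\Z(\Ver_{p^n}^+))\cong H^\bullet(\Ver_{p^n}^+)\ot\kk[x,y]/\langle y^2\rangle,\qquad \deg x=4,\quad\deg y=3,
\]
and in Corollary \ref{wild} that the center is wild if $p\ge5$ and $p^n\ge7$.

In Theorem \ref{unique}, our principal result, we prove that {\bf for $p\ge5$ and every $n\ge1$, every minimal extension of $\Ver_{p^n}^+$ is equivalent to $\Z(\Ver_{p^n}^+)$}. Thus the question above has a positive answer, and the results of \cite{GO} on $\Z(\Ver_p^+)$ hold for any minimal extension of $\Ver_p^+$. We do not settle uniqueness for $p=2,3$.

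In Corollary \ref{super} we describe the minimal extensions of $\Ver_{p^n}$, and in Corollary \ref{general} we treat arbitrary Lagrangian subcategories for $p\ge5$. The closest earlier results concern Tannakian subcategories, whose minimal extensions are twisted doubles; see \cite{DGNO,LKW} in characteristic $0$ and \cite{G} in characteristic $p$. These results start from the regular algebra of the Tannakian subcategory. The category $\Ver_{p^n}^+$ has no nontrivial simple commutative algebra, so we construct one outside it, by imitating the enveloping algebra of $\mathfrak{sl}_2$. The obstruction is a scalar, and a Bianchi identity in degree $p$ forces it to vanish.

\section{Preliminaries}

Throughout, $p$ is odd, $N:=p^n\ge5$ and $q:=e^{\pi i/N}$. We follow the conventions of \cite{EGNO}, and refer to \cite{J} for representations of $G:=SL_2$. We write $L(i)$, $\Delta(i)$, $T(i)$ for the simple, Weyl and indecomposable tilting $G$-modules. Formulas written with elements are abbreviations for identities between morphisms.

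\subsection{The category $\Ver_{p^n}$}\label{sec:ver}
Set $\E=\E_n:=\Ver_{p^n}^+$ and $\E_0:=Vect$. We use the following facts from \cite[Theorem 1.3 and \S4]{BEO}.
\begin{enumerate}
\item[(V1)] There is a full symmetric monoidal functor $F:{\rm Tilt}(G)\to\Ver_{p^n}$. The indecomposable projectives are the $FT(i)$ with $p^{n-1}-1\le i\le N-2$, and $FT(i)$ is simple for $i\le\min(p-1,N-2)$. The object $V:=FT(1)$ has $\FP(V)=q+q^{-1}$.
\item[(V2)] We have $\Ver_{p^n}=\E\boxtimes sVect$, $\E_{n-1}\subset\E_n$, and $FT(2i)\in\E$. Moreover $\FP(\E)=N/(4\sin^2(\pi/N))$, and $\FP$ identifies ${\rm Gr}(\E)$ with $\mathbb Z[q^2+q^{-2}]$. In particular, $\1$ is the only invertible object of $\E$.
\item[(V3)] Every tensor functor out of $\E$, braided or not, is an embedding of a tensor subcategory.
\item[(V4)] The tensor subcategories of $\Ver_{p^n}$ are $\E_m$ and $\E_m\boxtimes sVect$, $0\le m\le n$.
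\end{enumerate}

Let $\g:=F(\mathfrak{sl}_2)=FT(2)$, and write $S^d:=S^d(\g)$. The object $\g$ is simple, and we identify it with $\g^*$ using the form $(a,b)=\frac12{\rm tr}(ab)$. The bracket identifies $\Lambda^2\g\subset\g\ot\g$ with $\g$. The coevaluation then becomes an alternating tensor
\[
\omega:\1\to\Lambda^2\g\ot\g\subset\g^{\ot3}.
\]

\begin{lemma}\label{blocks}
The objects $\1$ and $\g$ lie in different blocks of $\E$.
\end{lemma}

\begin{proof}
The Casimir element acts naturally on tilting modules. Since $F$ is full, it acts naturally on the projectives of $\Ver_{p^n}$, and hence on all objects, compatibly with $F$. In the usual normalization it acts by $0$ on $\1$ and by $8$ on $\g$.
\end{proof}

\subsection{The fundamental group and monodromy}\label{sec:monodromy}
Let $H:=\int^{W\in\E}W^*\ot W$ be the function algebra of the fundamental group of $\E$. It is a commutative Hopf algebra in $\E$, with coproduct $\Delta$, counit $\varepsilon$ and canonical coactions $\delta_W:W\to W\ot H$. Put $\m:=\ker\varepsilon$.

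Let $\D$ be a braided finite tensor category with braiding $c$, containing $\E$ as a braided tensor subcategory. For $X\in\D$, the universal property of the coend gives a unique $\lambda_X:H\ot X\to X$ such that
\begin{equation}\label{monodromy}
c_{X,W}\,c_{W,X}=(\id_W\ot\lambda_X)(\delta_W\ot\id_X),\qquad W\in\E.
\end{equation}
It is natural in $X$. By the hexagon axioms, it is an action of $H$, and
\begin{equation}\label{tensor}
\lambda_{X\ot Y}=(\lambda_X\ot\lambda_Y)(\id_H\ot c_{H,X}\ot\id_Y)(\Delta\ot\id_{X\ot Y}).
\end{equation}
The object $X$ centralizes $\E$ if and only if $\m X=0$.

For $\D=\Z(\E)$ this construction gives the well known equivalence of $\Z(\E)$ with the category ${\rm Mod}(H)$ of $H$-modules in $\E$, compatible with the forgetful functors (see \cite{LZ} and \cite[Proposition 2.2]{GO}). Also $\FP(H)=\FP(\E)$, by \cite[Lemma 6.2.4 and Theorem 7.16.6]{EGNO}. The same statements hold with $\Ver_{p^n}$ in place of $\E$.

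\subsection{Commutative algebras}\label{sec:algebras}
Let $\D$ be a non-degenerate braided finite tensor category. By \cite{S}, a tensor subcategory $\C$ and its centralizer $\C'$ satisfy
\begin{equation}\label{centralizer}
\FP(\C)\FP(\C')=\FP(\D),\qquad \C''=\C.
\end{equation}
So a symmetric $\C$ satisfies $\FP(\C)^2\le\FP(\D)$, with equality exactly when it is Lagrangian.

Let $A\in\D$ be a simple commutative algebra. It is exact by \cite[Theorem 7.1]{CSZ}. By \cite{SY1} (see also \cite{SY2}), the $A$-modules form a finite tensor category $\D_A$, the local $A$-modules form a non-degenerate braided finite tensor category $\D_A^\loc$, and
\begin{equation}\label{dimensions}
\FP(\D_A)=\frac{\FP(\D)}{\FP(A)},\qquad \FP(\D_A^\loc)=\frac{\FP(\D)}{\FP(A)^2}.
\end{equation}
Moreover, there is a braided equivalence
\begin{equation}\label{factorization}
\D\boxtimes(\D_A^\loc)^{\rm rev}\simeq\Z(\D_A).
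\end{equation}
On $\D$ it is the free module functor, with the half-braiding induced by $c$.

A simple commutative algebra $A'\in\D_A^\loc$ defines a commutative algebra $\widetilde A\in\D$. Its ideals are local $A$-modules, so it is simple. We have $\D_{\widetilde A}^\loc\simeq(\D_A^\loc)_{A'}^\loc$ and $\FP(\widetilde A)=\FP(A)\FP(A')$.

\section{The Drinfeld center $\Z(\Ver_{p^n}^+)$}

\subsection{The category $\Z(\Ver_{p^n}^+)$}
The algebra $\Sym(V^*\ot V)=\Sym(\1\oplus\g)$ is generated by the entries of a generic matrix $u=\tau+\xi$, where $\tau$ is scalar and $\xi$ is traceless. Put $Q:=(\xi,\xi)\in\Hom(\1,S^2)$, so that $\det u=\tau^2-Q$. For $n=1$, the next lemma is due to Venkatesh (see \cite{V} and \cite[Lemma 2.3]{GO}).

\begin{lemma}\label{H}
There is an isomorphism of augmented algebras $H\cong\Sym(\g)$. In particular, $\m$ is nilpotent. The coproduct is dual to multiplication of the matrices $u=\tau+\xi$, where $\tau=\sqrt{1+Q}$, and $\delta_\g$ is conjugation by $u$.
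\end{lemma}

\begin{proof}
Let $\widetilde H$ be the function algebra of the fundamental group of $\Ver_{p^n}$, and let $A$ be a commutative ind-algebra in $\Ver_{p^n}$. Algebra maps $\widetilde H\to A$ correspond to natural transformations $W\to W\ot A$ that are compatible with tensor products and the unit.

Such a transformation is determined by its value on $V$, which must preserve the cup $\1\to V\ot V$ and the cap $V\ot V\to\1$. Conversely, a morphism $V\to V\ot A$ preserving them extends multiplicatively to the tensor powers of $V$. This extension is natural, because $F$ is full and the cup and cap generate all morphisms between tensor powers of $T(1)$. It therefore extends to direct summands, which include the projectives. By projective presentations it extends uniquely to all objects, and it remains multiplicative.

Preserving the cup and cap is equivalent to $\det u=1$. Indeed, this rests on identities in $S^2(T(1)^*\ot T(1))$, which is a tilting module, so it can be checked for ordinary matrices. Hence
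\[
\widetilde H=\Sym(\g)[\tau]/\langle\tau^2-Q-1\rangle.
\]
Since $\widetilde H$ has finite length, so does $\Sym(\g)$. Thus $Q$ is nilpotent, $1+Q$ has a square root with constant term $1$, and $\widetilde H$ is the product of two copies of the local algebra $\Sym(\g)$. On the other hand, $\widetilde H=H\ot\mathscr O(\mathbb Z/2\mathbb Z)=H\times H$ by (V2). Now compare the factors on which the counit is nonzero.
\end{proof}

For $n=1$, the next proposition follows from \cite[Proposition 5.1]{E}.

\begin{proposition}\label{koszul}
The top nonzero component of $H$ is $S^{N-3}\cong\1$, and the Koszul complex of $\g$ gives an exact sequence of $H$-modules
\begin{equation}\label{sequence}
0\to\1\to H\to\Lambda^2\g\ot H\to\g\ot H\to H\to\1\to0.
\end{equation}
The class $h(t):=\sum_d[S^d]t^d\in{\rm Gr}(\E)[t]$ satisfies
\begin{equation}\label{euler}
h(t)\bigl(1+t+t^2-t[\g]\bigr)=1+t+\dots+t^{N-1}.
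\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be the complex formed by the four middle terms, in homological degrees $3,2,1,0$. Its differentials come from $\omega$, from the inclusion $\Lambda^2\g\subset\g\ot\g$, and from the product. Under $\Lambda^2\g\cong\g$ they are, up to nonzero scalars, multiplication by $\xi$, the bracket with $\xi$, and the pairing with $\xi$. By the definition of a symmetric algebra, $H_0(K)=\1$ and $H_1(K)=0$.

The dual of a Hopf algebra in a braided finite tensor category is the free module on an invertible object \cite{T}. By (V2), we get $H^*\cong H$ as $H$-modules. Duality then exchanges the two outer differentials and preserves the middle one up to sign. So $K$ is self-dual, which gives $H_2(K)=0$ and $H_3(K)\cong\1$. As $H_3(K)$ contains the top nonzero component $S^\ell$, it equals $S^\ell$.

Taking graded Euler characteristics, we get
\[
h(t)(1-t[\g]+t^2[\g]-t^3)=1-t^{\ell+3}.
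\]
Divide by $1-t$, set $t=1$ and apply $\FP$. This gives
\[
\ell+3=\FP(H)\,(3-\FP(\g))=\FP(\E)\cdot4\sin^2(\pi/N)=N.\qedhere
\]
\end{proof}

Let $P(L)$ denote the projective cover in $\E$ of a simple object $L$.

\begin{theorem}\label{main}
The following hold:
\begin{enumerate}
\item $\Z(\Ver_{p^n}^+)\simeq{\rm Mod}(H)$, where $H\cong\bigoplus_{d=0}^{p^n-3}S^d(\g)$.
\item Every simple object of $\Z(\Ver_{p^n}^+)$ lies in $\Ver_{p^n}^+$.
\item The projective cover of $L$ in $\Z(\Ver_{p^n}^+)$ is the free module $H\ot P(L)$.
\item The square of the braiding of $\Z(\Ver_{p^n}^+)$ is unipotent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine \S\ref{sec:monodromy}, Lemma \ref{H} and Proposition \ref{koszul}.

(2) The nilpotent ideal $\m$ kills every simple module.

(3) We have $\Hom_H(H\ot P(L),-)=\Hom_\E(P(L),-)$. This functor is exact, and on simple modules it takes the value $\kk$ at $L$ and $0$ elsewhere.

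(4) The $\m$-adic filtrations of $X$ and $Y$ have subquotients in $\E$. Hence $c_{Y,X}c_{X,Y}$ is the identity on the associated graded object of $X\ot Y$.
\end{proof}

\subsection{The graded Cartan matrix}
Let $L_1,\dots,L_r$ be the simple objects of $\E$, so that $r=p^{n-1}(p-1)/2$. Define
\[
{\rm C}^\E_{ij}:=[P(L_i):L_j],\quad {\rm A}_{ij}:=[\g\ot L_i:L_j],\quad {\rm C}_{ij}(t):=\sum_d[S^d\ot P(L_i):L_j]t^d.
\]
By Theorem \ref{main}, ${\rm C}(1)$ is the Cartan matrix of $\Z(\E)$. Let $\Phi_N$ be the $N$th cyclotomic polynomial. The next result extends \cite[Theorem 3.5(2),(4)]{GO}.

\begin{theorem}\label{cartan}
The following hold:
\begin{enumerate}
\item ${\rm C}(t)\bigl((1+t+t^2){\rm Id}-t{\rm A}\bigr)=(1+t+\dots+t^{N-1}){\rm C}^\E$.
\item $\det{\rm C}(t)=(1+t+\dots+t^{N-1})^r\,\Phi_N(t)^{-1}\det{\rm C}^\E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Multiply \eqref{euler} by $[P(L_i)]$ and expand in simple objects.

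(2) By (V2), the eigenvalues of ${\rm A}$ are the Galois conjugates of $1+q^2+q^{-2}$. So $\det((1+t+t^2){\rm Id}-t{\rm A})=\Phi_N(t)$.
\end{proof}

\subsection{The cohomology ring}
For $i\ge0$, put $K_i:=\1$ if $i\equiv0,3\pmod4$, and $K_i:=\g$ otherwise.

\begin{theorem}\label{cohomology}
The following hold:
\begin{enumerate}
\item For $X,Y\in\E$, we have $\Ext^d_{\Z(\E)}(X,Y)\cong\bigoplus_{i=0}^d\Ext_\E^{d-i}(K_i\ot X,Y)$.
\item As graded commutative algebras, $H^\bullet(\Z(\E))\cong H^\bullet(\E)\ot\kk[x,y]/\langle y^2\rangle$, where $\deg x=4$ and $\deg y=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Splicing copies of \eqref{sequence} gives a $4$-periodic resolution $\mathcal K_\bullet\to\1$ with $\mathcal K_i=K_i\ot H$. Its differentials take values in $\m\mathcal K_\bullet$. Let $P_\bullet\to X$ be a projective resolution in $\E$. Then $\mathcal K_\bullet\ot P_\bullet$ is a projective resolution of $X$ in $\Z(\E)$. Since $\m Y=0$, the differentials of $\mathcal K_\bullet$ induce zero on $\Hom(\mathcal K_\bullet\ot P_\bullet,Y)$. This complex is therefore the direct sum of the complexes $\Hom_\E(K_i\ot P_\bullet,Y)$, shifted by $i$.

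(2) Take $X=Y=\1$. By Lemma \ref{blocks}, only the indices $i\equiv0,3\pmod4$ contribute. For these $i$, let $e_i\in H^i(\Z(\E))$ be the class of the counit $\mathcal K_i=H\to\1$. The cup product is induced by the tensor product of chain maps, so the $i$th summand in (1) is $e_iH^\bullet(\E)$. Put $x:=e_4$ and $y:=e_3$. The shift by $4$ on $\mathcal K_\bullet$ represents $x$, so $e_{i+4}=e_ix$. Finally, $y^2=0$ by graded commutativity.
\end{proof}

For $n=1$ this is \cite[Theorem 3.8]{GO}. For $n\ge2$, a description of the factor $H^\bullet(\E)$ is conjectured in \cite{BE}.

\begin{corollary}\label{wild}
If $p\ge5$ and $p^n\ge7$, then $\Z(\Ver_{p^n}^+)$ is wild.
\end{corollary}

\begin{proof}
We argue as in \cite[Theorem 3.12]{GO}. The object $\g':=FT(4)$ is simple. We have $\g\ot\g=\1\oplus\g\oplus\g'$, and $\g'$ is a direct summand of $\g\ot\g'$. By Theorem \ref{cohomology}(1), the quiver of $\Z(\E)$ has loops at $\g$ and $\g'$, arrows in both directions between them, and an arrow from $\g$ to $\1$. The separated quiver thus contains a $4$-cycle with an extra edge attached. It is therefore wild \cite{DR}.
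\end{proof}

\section{Minimal extensions of $\Ver_{p^n}^+$}

In this section $p\ge5$.

\begin{theorem}\label{unique}
Let $n\ge1$, and let $\D$ be a minimal extension of $\E=\Ver_{p^n}^+$. Then there is a braided equivalence $\D\simeq\Z(\E)$ that restricts to the standard embedding on $\E$. In particular, all the results of Section 3 hold for $\D$.
\end{theorem}

We fix such a $\D$ until the end of \S\ref{sec:proof}. For $X\in\D$, let $X^{(i)}$ be the largest subobject of $X$ killed by $\m^{i+1}$. Since $\E'=\E$, the object $X^{(0)}$ is the largest subobject of $X$ lying in $\E$. It is nonzero if $X\ne0$. Put $\Gamma^i:=(S^i)^*\subset\g^{\ot i}$. For $i\ge1$, the action of $S^i$ induces an embedding
\begin{equation}\label{socle}
X^{(i)}/X^{(i-1)}\hookrightarrow\Gamma^i\ot X^{(0)}.
\end{equation}

\subsection{The symmetrizers}
Let $s_d:=\sum_{\sigma\in S_d}\sigma$ be the symmetrizer on $\g^{\ot d}$.

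\begin{lemma}\label{symmetrizers}
The following hold:
\begin{enumerate}
\item $\Ext^1_\E(\ker s_d,\1)=0$ for $d\le p$.
\item $\sum_{d\ge0}\FP(\im s_d)\ge\FP(\E_n)/\FP(\E_{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=1$, then $\E$ is semisimple and $\im s_d\cong S^d$ for $d\le p-3$, so both claims hold. Assume $n\ge2$.

We first extend $F$ to the category $\mathscr A$ of $G$-modules with weights at most $N-1$ (compare \cite{N}). The monoidal equivalence $D^b({\rm Rep}\,G)\simeq K^b({\rm Tilt}\,G)$ extends $F$ to a monoidal triangulated functor with values in $D^b(\Ver_{p^n})$. Let $\Sigma:=T(p^{n-1}-1)$.

For $X\in\mathscr A$, the module $\Sigma\ot X$ is tilting. For simple $X$ this follows from the tensor product theorems of Steinberg and Donkin, since $L(p-1)\ot L(i)$ for $i<p$ is a sum of modules $T(j)$ with $p-1\le j\le2p-2$. The general case follows because extensions of tilting modules split. As $F\Sigma\ne0$, the complex $FX$ is concentrated in degree $0$. Thus $F$ is an exact functor on $\mathscr A$, and $\FP(FX)={\rm ch}\,X(q)$. By adjunction and (V1), the map
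\begin{equation}\label{full}
\Hom_G(X,\Sigma\ot T)\to\Hom(FX,F(\Sigma\ot T))
\end{equation}
is surjective for $X\in\mathscr A$ and tilting $T$.

(1) Let $X$ and $X'$ be the kernel and image of the symmetrizer on $\mathfrak{sl}_2^{\ot d}$. Then $FX=\ker s_d$. We claim that $\Ext^1_G(X,\kk)=0$. For $d<p$ this holds because $X$ is tilting.

For $d=p$, we have $\Ext_G^1(X,\kk)=\Ext_G^2(X',\kk)$, and $X'$ is the quotient of $S^p\mathfrak{sl}_2$ by the space $L(2p)$ of $p$th powers. The character of $S^p\mathfrak{sl}_2$ is the sum of those of $\Delta(2p),\Delta(2p-4),\dots,\Delta(2)$. Only the first of these modules is linked to $\kk$, and its composition factors are $L(2p)$ and $L(2p-2)$. So the principal block component of $X'$ is $L(2p-2)=\Delta(2p-2)/\kk$. Hence $\Ext^2_G(X',\kk)=\Ext^1_G(\kk,\kk)=0$, proving the claim.

Consider the algebra $Y:=\Sigma\ot\Sigma^*$ and the exact sequence
\[
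0\to\kk\to Y\to Y\ot Y\to Y'\to0,
\]
whose middle map is $a\mapsto1\ot a-a\ot1$. It lies in $\mathscr A$, since $4(p^{n-1}-1)<N$. The object $FY$ is injective, so it suffices to lift every $\varphi:FX\to F(Y/\kk)$ to $FY$.

By \eqref{full}, the composite $FX\to F(Y\ot Y)$ equals $Ff$ for some $f:X\to Y\ot Y$. The image of $X$ in $Y'$ is then killed by $F$. Its composition factors have the form $L(i+pj)$ with $i<p$ and $j\le2$. But
\[
\FP(FL(i+pj))=[i+1]_q[j+1]_{q^p}>0.
\]
So this image is zero, and $f$ takes values in $Y/\kk$. By the claim, $f$ lifts to $Y$.

(2) The images of the symmetrizers on the tensor powers of $\mathfrak{sl}_2$ are the components of $\Sym(\mathfrak{sl}_2)$ modulo $p$th powers. They vanish above degree $3(p-1)$. Since $6(p-1)\le p^2-1$, the tensor powers up to this degree lie in $\mathscr A$. Evaluating the character of the truncated algebra at $q$, we get
\[
\sum_{d\le3(p-1)}\FP(\im s_d)=p\,[p]_q^2=\frac{p\sin^2(p\pi/N)}{\sin^2(\pi/N)}=\frac{\FP(\E_n)}{\FP(\E_{n-1})}.\qedhere
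\]
\end{proof}

\subsection{An extension of $\g$ by $\1$}
Let $\langle\,,\rangle:H\ot\g\to\1$ be the projection $H\to S^1=\g$ followed by the invariant form.

\begin{lemma}\label{M}
There is an exact sequence $0\to\1\xrightarrow{z}M\to\g\to0$ in $\D$ such that $\lambda_M-\varepsilon\ot\id_M$ is the composite
\[
H\ot M\to H\ot\g\xrightarrow{\langle\,,\rangle}\1\xrightarrow{z}M.
\]
In particular, $M^{(0)}=\1$.
\end{lemma}

\begin{proof}
Let $0\to\1\to X\to W\to0$ be an extension in $\D$ with $W\in\E$. The action of $\m$ induces a morphism $\g\ot W\to\1$, that is, a morphism $\chi:W\to\g$. It is compatible with pullbacks, and vanishes exactly when $X\in\E$.

We have $\D\ne\E$ by \eqref{centralizer}. An object of minimal length outside $\E$ is an extension of two objects of $\E$. By rigidity, there is then an extension as above with $\chi\ne0$. Passing to a direct summand of $W$, we may assume that $W$ lies in the block of $\g$.

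The morphism $\chi$ is surjective. The pullback of $X$ to $\ker\chi$ lies in $\E$, so it splits by Lemma \ref{blocks}. Let $M$ be the quotient of $X$ by a lift of $\ker\chi$.
\end{proof}

The morphism $z\ot\id_M-\id_M\ot z$ induces an embedding $\iota:\g\to M\ot M$. Let $\T=\bigoplus_d\T_d$ be the quotient of the tensor algebra of $M$ by the ideal generated by $\iota(\g)$. Thus $z$ is central in $\T$.

A \emph{chain of length $d$} is a graded left $\T$-module $X_0\oplus\dots\oplus X_d$, generated by $X_0=\1$, such that $z:X_{i-1}\to X_i$ is injective for $1\le i\le d$. We regard these maps as inclusions, and put $\overline X_i:=X_i/X_{i-1}$. This is a quotient of $\g^{\ot i}$, so it lies in $\E$. We write $a:M\ot X_{i-1}\to X_i$ for the action.

The \emph{prolongation} $X^\sharp_{d+1}$ of a chain of length $d$ is the cokernel of
\[
(\id_M\ot a)(\iota\ot\id):\g\ot X_{d-1}\to M\ot X_d.
\]
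The composite of this map with the projection to $\g\ot X_d$ is the injection $-\id_\g\ot z$. We therefore have an exact sequence
\begin{equation}\label{prolong}
0\to X_d\xrightarrow{z}X_{d+1}^\sharp\to\g\ot\overline X_d\to0.
\end{equation}
If a subobject $Y\subset X_{d+1}^\sharp$ meets $X_d$ trivially, then $X_{d+1}^\sharp/Y$ extends the chain by one step. Since $\T_{d+1}=\T_{d+1}^\sharp$ for $d\ge1$, the truncations of $\T$ are chains, with $\overline\T_d=\g^{\ot d}$.

In any chain we have $\m X_i\subset X_{i-1}$. So the action $S^i\ot X_i\to X_0$ defines a morphism $\sigma_i:\overline X_i\to\Gamma^i$. By \eqref{tensor}, $S^1$ acts on the associated graded object of $M^{\ot i}$ by the Leibniz rule. It follows that
\begin{equation}\label{symbol}
\text{the composite }\ \g^{\ot i}\twoheadrightarrow\overline X_i\xrightarrow{\sigma_i}\Gamma^i\subset\g^{\ot i}\ \text{ is }s_i.
\end{equation}
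If $\sigma_i$ is injective for all $i\le d$, then $X_d^{(i)}=X_i$ for all $i\le d$.

\begin{lemma}\label{kernel}
Let $X$ be a chain of length $d\ge1$ such that $\sigma_i$ is an isomorphism for $i<d$. Then $X_d^{(0)}\cap X_{d-1}=X_0$, and the image of $X_d^{(0)}$ in $\overline X_d$ is $\ker\sigma_d$.
\end{lemma}

\begin{proof}
The first claim says that $X_{d-1}^{(0)}=X_0$, which was just noted. Let $1\le i<d$. Then $\m^iX_d^{(i)}\subset X_d^{(0)}\cap X_{d-1}=X_0$. So \eqref{socle} embeds $X_d^{(i)}/X_d^{(i-1)}$ into $\Gamma^i$. As $\sigma_i$ is surjective, we get $X_d^{(i)}=X_i+X_d^{(i-1)}$. Hence $X_d^{(d-1)}=X_{d-1}+X_d^{(0)}$. Finally, $X_d^{(d-1)}$ is the preimage of $\ker\sigma_d$.
\end{proof}

\begin{lemma}\label{I}
There is a chain $I$ of length $p$ such that, for every $W\in\E$ and $d<p$, the action of $H$ induces a bijection
\[
\Hom_\E(W,H/\m^{d+1})\to\Hom_\D(W\ot I_d,I_p).
\]
\end{lemma}

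\begin{proof}
We construct $I$ so that $\sigma_d$ is injective for $d\le p$ and bijective for $d<p$. Start with $I_0=\1$ and $I_1=M$. Suppose that $2\le d\le p$ and $I_0,\dots,I_{d-1}$ are given, and put $X_d:=I_d^\sharp$.

The map $\g^{\ot d}\to\overline X_d=\g\ot\Gamma^{d-1}$ is $\id_\g\ot s_{d-1}$, which is a split surjection as $d-1<p$. By \eqref{symbol}, $\ker\sigma_d$ is a direct summand of $\ker s_d$. So Lemmas \ref{kernel} and \ref{symmetrizers}(1) give $X_d^{(0)}=\1\oplus Y$, where $Y$ meets $I_{d-1}$ trivially and maps onto $\ker\sigma_d$. Put $I_d:=X_d/Y$. Then $\sigma_d$ identifies $\overline I_d$ with $\im s_d$, which is $\Gamma^d$ if $d<p$.

Now let $d<p$. The map in the statement is injective. Indeed, if $i\le d$ is the lowest degree in which $W\to H$ is nonzero, then $W$ acts nontrivially on $I_i$, because $\sigma_i$ is an isomorphism.

Next, $W\ot I_d$ is killed by $\m^{d+1}$, so every morphism from it to $I_p$ takes values in $I_p^{(d)}=I_d$. Since $I_d^{(0)}=\1$, left exactness of $\Hom$ gives
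\[
\dim\Hom_\D(W\ot I_d,I_d)\le\sum_{i\le d}\dim\Hom_\E(W\ot\Gamma^i,\1)=\dim\Hom_\E(W,H/\m^{d+1}).
\]
So the map is bijective.
\end{proof}

\subsection{The Jacobi identity}
Let $\widetilde R\subset M\ot M$ be the generalized $(-1)$-eigenspace of $c:=c_{M,M}$. The natural filtration of $M\ot M$ has subquotients $\1$, $\g\oplus\g$ and $\g\ot\g$, on which $c$ induces the permutation of factors. Hence there is an exact sequence
\[
0\to\g\xrightarrow{\iota}\widetilde R\to\Lambda^2\g\to0.
\]
The image $R\subset\T_2$ of $\widetilde R$ is therefore identified with $\Lambda^2\g\cong\g$.

Write $\mu$ for multiplication. The commutator $\mu-\mu c_{R,M}:R\ot M\to\T_3$ vanishes on $R\ot z$, so it induces a morphism
\[
\kappa:R\ot\g\to\T_3.
\]
Since $\omega$ is invariant under cyclic permutations, $\kappa\omega:\1\to\T_3$ has zero image in $\overline\T_3$. By Lemma \ref{kernel}, $\T_2^{(0)}$ is an extension of $\Lambda^2\g$ by $\1$, so $\Hom(\1,\T_2)$ is spanned by $z^2$. Thus
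\[
\kappa\omega=\gamma z^3\quad\text{for some }\gamma\in\kk.
\]

\begin{proposition}\label{jacobi}
We have $\gamma=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\gamma$ is a divergence.} By Lemma \ref{I}, the action $R\ot I_{p-2}\to I_p$ equals $\lambda(B\ot\id)$ for some $B:R\to H$. As $z$ is central, the action of $R$ on $I_{p-3}$ is given by the same formula.

Consider the action of $\g$ on $H$ by invariant derivations,
\[
\partial:=(\langle\,,\rangle\ot\id_H)(\id_H\ot c_{H,\g})(\Delta\ot\id_\g):H\ot\g\to H.
\]
By naturality, $\lambda(\id_H\ot a)=a\lambda_{M\ot I_{p-3}}$. Expanding the right side by \eqref{tensor} and Lemma \ref{M}, we get
\[
\lambda(\id_H\ot a)-a(\id_M\ot\lambda)(c_{H,M}\ot\id)=\lambda(\partial\ot\id)
\]
on $H\ot M\ot I_{p-3}$, where the right side includes the projection $M\to\g$. Precompose with $B$. The left side becomes the action of $\kappa$. Hence $\gamma$ acts on $I_{p-3}$ in the same way as
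\[
{\rm div}\,B:=\partial(B\ot\id_\g)\omega\in\Hom(\1,H).
\]
The injectivity in Lemma \ref{I} now gives the Bianchi identity
\begin{equation}\label{bianchi}
\gamma\equiv{\rm div}\,B\pmod{\m^{p-2}}.
\end{equation}

\emph{Step 2: computing the divergence.} For $i<p$, the module $S^i\mathfrak{sl}_2$ is tilting, with image $S^i$. Since $F$ is full, $\Hom(\g,S^i)$ is zero for even $i<p$, and is spanned by $e\mapsto Q^{(i-1)/2}(e,\xi)$ for odd $i<p$. Put $\eta:=\tau-1$, so that $Q=\eta(\eta+2)$ and $\kk[Q]=\kk[\eta]$. Then
\[
B(e)\equiv f(\eta)(e,\xi)\pmod{\m^{p-1}}
\]
for a polynomial $f=\sum f_i\eta^i$.

By Lemma \ref{H}, $\partial_eu=eu$. Separating the scalar and traceless parts gives
\[
\partial_e\tau=(e,\xi),\qquad\partial_e\xi=\tau e+\tfrac12[e,\xi].
\]
A derivation maps $\m^{p-1}$ into $\m^{p-2}$. Therefore, modulo $\m^{p-2}$,
\begin{equation}\label{div}
{\rm div}\,B\equiv Qf'(\eta)+3\tau f(\eta)=\sum_{i\ge0}\bigl((2i+3)f_i+(i+2)f_{i-1}\bigr)\eta^i,
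\end{equation}
where $f_{-1}:=0$.

\emph{Step 3: a nonzero constant is not a divergence.} Let $\ell:=(p-3)/2\ge1$. The Laplace operator sends $Q^i$ to $2i(2i+1)Q^{i-1}$, so $Q^i\ne0$ in $H$ for $i\le\ell$. Hence $1,\eta,\dots,\eta^\ell$ are linearly independent modulo $\m^{p-2}$, while $\eta^{\ell+1}\in\m^{p-2}$. Comparing \eqref{bianchi} and \eqref{div}, we get
\[
\gamma=3f_0,\qquad(2i+3)f_i+(i+2)f_{i-1}=0\quad(1\le i\le\ell).
\]
Now $2\ell+3=p$, and $i+2\ne0$ in $\kk$ for $1\le i\le\ell$. The equation for $i=\ell$ gives $f_{\ell-1}=0$. Descending induction gives $f_0=0$, so $\gamma=0$.
\end{proof}

\begin{remark}
Step 3 says that the invariant volume form on the fundamental group is not the differential of a conjugation invariant $2$-form. For $n=1$ this is closely related to the comparison of Chevalley--Eilenberg and de Rham cohomology by Etingof and Hu \cite{EH}. \qed
\end{remark}

\subsection{A commutative algebra in $\D$}
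The first step of the next proof adapts the PBW argument of \cite{BG}; see also \cite{E}.

\begin{proposition}\label{U}
The algebra $U:=\T/\langle R,z-1\rangle$ is a nonzero commutative algebra in $\D$.
\end{proposition}

\begin{proof}
\emph{Step 1: $U\neq0$.} Let $U_d$ be the degree $d$ component of $\T/\langle R\rangle$. We show by induction that $U_0,\dots,U_d$ is a chain with $\overline U_d=S^d$. This is clear for $d\le1$.

For $d\ge2$, the object $U_d$ is the cokernel of the action $R\ot U_{d-2}\to U_d^\sharp$. This action vanishes on $R\ot U_{d-3}$, so it induces a morphism
\[
\varphi:R\ot S^{d-2}\to U_d^\sharp.
\]
Its composite with the projection $U_d^\sharp\to\g\ot S^{d-1}$ of \eqref{prolong} is the Koszul differential. By Proposition \ref{koszul}, the kernel of this composite is the image of the preceding differential $S^{d-3}\to R\ot S^{d-2}$. (For $d=2$ the kernel is zero.)

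Since $R$ acts by zero on $U_{d-3}$, the composite
\[
U_{d-3}\to S^{d-3}\to R\ot S^{d-2}\xrightarrow{\varphi}U_d^\sharp
\]
is the action of $\kappa\omega$. It vanishes by Proposition \ref{jacobi}. Thus $\im\varphi$ meets $U_{d-1}$ trivially and $\overline U_d=S^d$, completing the induction.

It follows that $U=\bigcup_dU_d=U_{N-3}$ is an object of $\D$ containing $M$.

\emph{Step 2: $U$ is commutative.} Let $\mu_d:M^{\ot d}\to U$ be the product, and put $\beta:=\mu_2(\id-c)$. The image of $\id-c$ lies in $\widetilde R+z\ot M+M\ot z$, so $\beta$ takes values in $M$. Also $\beta$ vanishes on $z\ot M+M\ot z$, so it factors through $\g\ot\g\in\E$. Hence $\beta$ takes values in $M^{(0)}=\1$.

Put $c_1:=c\ot\id_M$ and $c_2:=\id_M\ot c$. Naturality of the braiding gives $(\beta\ot\id)c_2c_1=\id\ot\beta$. Therefore
\[
\mu_3-\mu_3c_1c_2=\id\ot\beta+(\beta\ot\id)c_2=(\id\ot\beta)(\id+c_1^{-1}).
\]
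The left side vanishes on $\widetilde R\ot M$, because $c_1c_2$ maps this object to $M\ot\widetilde R$.

We claim that $(\id+c^{-1})\widetilde R=\iota(\g)$. The left side is contained in the simple object $\iota(\g)$, so it suffices to show that $c^2\ne\id$ on $\widetilde R$. By \eqref{monodromy} and Lemmas \ref{H} and \ref{M}, $c^2-\id$ induces on the quotient $\g\ot M$ the morphism
\[
\g\ot M\to\g\ot\g\to\g\ot z
\]
whose second arrow is the bracket, up to sign. As $\widetilde R$ maps onto $\Lambda^2\g$, on which the bracket is nonzero, the claim follows.

So $\id\ot\beta$ vanishes on $\iota(\g)\ot M$. But
\[
(\id\ot\beta)\bigl((z\ot e-e\ot z)\ot e'\bigr)=z\,\beta(e\ot e'),
\]
and hence $\beta=0$. Thus each $\mu_d$ is invariant under the braid group. Since $M$ generates $U$, the algebra $U$ is commutative.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}\label{sec:proof}
We first prove, by induction on $n\ge0$, that every minimal extension of $\E_n$ contains a simple commutative algebra $\widetilde A$ with $\FP(\widetilde A)=\FP(\E_n)$. For $n=0$, take $\widetilde A=\1$.

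Let $n\ge1$, and let $A$ be the quotient of $U$ by a maximal ideal. It is a simple commutative algebra. The images of $U_0,\dots,U_d$ in $A$ form a chain for every $d$. By \eqref{symbol}, its $d$th subquotient surjects onto $\im s_d$. So Lemma \ref{symmetrizers}(2) gives $\FP(A)\ge\FP(\E_n)/\FP(\E_{n-1})$. By \eqref{dimensions},
\begin{equation}\label{bound}
\FP(\D_A^\loc)\le\FP(\E_{n-1})^2.
\end{equation}

Next, $\E_{n-1}$ centralizes $M$. This is clear for $n=1$. For $n\ge2$, let $H'=\Sym(\g')$ be the function algebra of the fundamental group of $\E_{n-1}$. It acts on $M$ through the canonical map of augmented algebras $H'\to H$. The simple objects $\g'$ and $\g$ have different Frobenius--Perron dimensions, so $\g'$ maps to zero in $\m/\m^2=\g$. As $\m^2M=0$, the algebra $H'$ acts on $M$ through its counit, as required.

It follows that $\E_{n-1}$ centralizes $A$. The free module functor is then a braided tensor functor $\E_{n-1}\to\D_A^\loc$, which is an embedding by (V3). By \eqref{centralizer}, equality holds in \eqref{bound}, and $\D_A^\loc$ is a minimal extension of $\E_{n-1}$. In particular, $\FP(A)=\FP(\E_n)/\FP(\E_{n-1})$.

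By induction, $\D_A^\loc$ contains a simple commutative algebra of dimension $\FP(\E_{n-1})$. By \S\ref{sec:algebras}, its underlying algebra $\widetilde A\in\D$ is simple and commutative, of dimension $\FP(\E_n)$. This completes the induction.

By \eqref{dimensions}, we have $\D_{\widetilde A}^\loc=Vect$ and $\FP(\D_{\widetilde A})=\FP(\E)$. The free module functor $\E\to\D_{\widetilde A}$ is an embedding by (V3), so it is an equivalence. Now \eqref{factorization} gives $\D\simeq\Z(\D_{\widetilde A})\simeq\Z(\E)$. An object $W\in\E$ is sent to $W$ with the half-braiding induced by $c$, which on $\E$ is the symmetry. \qed

\subsection{Other Lagrangian subcategories}
We continue to assume $p\ge5$. A minimal extension $\B$ of $sVect$ has $\FP(\B)=4$. Monodromy with the odd line gives it a $\mathbb Z/2\mathbb Z$-grading with trivial component $sVect$, so $\B$ is a fusion category.

\begin{corollary}\label{super}
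The minimal extensions of $\Ver_{p^n}$ are the categories $\Z(\Ver_{p^n}^+)\boxtimes\B$, where $\B$ is a minimal extension of $sVect$.
\end{corollary}

\begin{proof}
These categories are clearly minimal extensions. Conversely, let $\D$ be one. Let $\Pi\in sVect$ be the odd line, and put $\D_0:=(sVect)'$. The objects of $\D_0$ killed by $\m$ are those of $\Ver_{p^n}=\E\oplus(\E\ot\Pi)$. In particular, these include all simple objects of $\D_0$.

Consider an extension in $\D_0$ of $X$ by $Y$, where one of $X,Y$ lies in $\E$ and the other in $\E\ot\Pi$. It is killed by $\m$, as $\Hom(\m\ot X,Y)=0$. So it lies in $\Ver_{p^n}$, and splits. Hence $\D_0=\D^+\oplus(\D^+\ot\Pi)$, where $\D^+$ is the tensor subcategory of objects whose composition factors lie in $\E$.

By \eqref{centralizer}, $\FP(\D^+)=\FP(\E)^2$. Put $\B:=(\D^+)'$. Then $\B\cap\D_0=\D_0'=sVect$, so $\B\cap\D^+=Vect$. Therefore $\D^+$ and $\B$ are minimal extensions of $\E$ and $sVect$, respectively. By Theorem \ref{unique}, $\D^+\simeq\Z(\E)$. The tensor product functor $\D^+\boxtimes\B\to\D$ is fully faithful, by rigidity and $\B\cap\D^+=Vect$. It is an equivalence because the dimensions agree.
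\end{proof}

\begin{corollary}\label{general}
Let $\D$ be a non-degenerate braided finite tensor category over $\kk$ with a Lagrangian subcategory $\C$. The following hold:
\begin{enumerate}
\item If $\C$ admits a symmetric tensor functor to some $\Ver_{p^n}^+$, then $\D$ is the Drinfeld center of a finite tensor category.
\item In general, $\D\boxtimes\B$ is the Drinfeld center of a finite tensor category, where $\B$ is $Vect$ or a minimal extension of $sVect$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{CF,OAI}, there is a symmetric tensor functor from $\C$ to some $\Ver_{p^n}$; in case (1), use the given one. By (V4), its image $\C_0$ is $\E_m$ or $\E_m\boxtimes sVect$ for some $m\ge0$, and in case (1) it is $\E_m$.

The right adjoint of $\C\to\C_0$ sends $\1$ to a simple commutative algebra $A\in\C$ with $\C_A\simeq\C_0$ and $\FP(A)=\FP(\C)/\FP(\C_0)$. We have $\C_A\subset\D_A^\loc$. By \eqref{centralizer} and \eqref{dimensions}, $\D_A^\loc$ is a minimal extension of $\C_0$.

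By Theorem \ref{unique} and Corollary \ref{super}, $\D_A^\loc\simeq\Z(\E_m)\boxtimes\B^{\rm rev}$, with $\B$ as in (2), and $\B=Vect$ in case (1). By \S\ref{sec:proof}, the first factor contains a simple commutative algebra whose category of local modules is $Vect$. The corresponding algebra $\widetilde A\in\D$ has $\D_{\widetilde A}^\loc\simeq\B^{\rm rev}$. Now \eqref{factorization} gives $\D\boxtimes\B\simeq\Z(\D_{\widetilde A})$.
\end{proof}

Our proof of Theorem \ref{unique} needs $p\ge5$ in Lemma \ref{symmetrizers}, so we leave the following open.

\begin{question}
Does Theorem \ref{unique} hold for $p=2$ and $p=3$? The first cases to decide are $\Ver_4^+$ and $\Ver_9^+$. \qed
\end{question}

\end{document}
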